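\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\normF}[1]{\left\lVert #1\right\rVert_F}

\title{Sharp Bounds for the Positive Square Energy of\\
Connected Graphs with at Least Two Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
The positive square energy $s^+(G)$ of a graph $G$ is the sum of the squares
of its positive adjacency eigenvalues. Akbari, Kumar, Mohar, Pragada, and
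Zhang conjectured that $s^+(G)\ge n$ for every connected graph with $n$
vertices and $m\ge n+1$ edges. We prove the conjecture in the form
$s^+(G)>n+5-2\sqrt5$, where the constant is best possible. We also find the
best constants, with all extremal graphs, for minimum degree at least two and
for $2$-edge-connected graphs. Finally, we show that
$s^+(G)-n\ge10^{-3}(m-n+1)^{6/7}$, which is sharp up to the constant factor.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. If $G$ has order $n$, size $m$,
and adjacency matrix $A(G)$ with eigenvalues
$\lambda_1\ge\cdots\ge\lambda_n$, its square energies are
\[
 s^+(G)=\sum_{\lambda_j>0}\lambda_j^2,\qquad
 s^-(G)=\sum_{\lambda_j<0}\lambda_j^2,
\]
and their sum is $2m$. Liu, Tang, and Zhang~\cite{LTZ} showed that both are at
least $n-1$ when $G$ is connected, as conjectured by Elphick, Farber,
Goldberg, and Wocjan~\cite{EFGW}. The cases of equality were found by Hu, Liu,
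and Wang~\cite{HLW}.

Akbari, Kumar, Mohar, Pragada, and Zhang~\cite[Conjecture~1.2]{AKMPZ}
conjectured that $s^+(G)\ge n$ whenever $G$ is connected and $m\ge n+1$. They
proved this for claw-free graphs and for graphs of diameter two. Akbari, Hu,
and Liu proved it for $2$-connected graphs~\cite{AHL}, and then for all graphs
of minimum degree at least two~\cite{AHL2}. We prove the whole conjecture,
with the optimal additive constant.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph of order $n$ and size $m\ge n+1$. Then
\[
 s^+(G)>n+\gamma_0,\qquad \gamma_0=5-2\sqrt5=0.5278\ldots,
\]
and $\gamma_0$ cannot be replaced by a larger constant.
\end{theorem}

The \emph{theta graph} $\Theta(a,b,\ell)$ consists of three internally
disjoint paths of lengths $a,b,\ell$ with the same two ends. Let $D_\ell$
consist of two pentagons joined by a path of length $\ell$; in $D_0$ the
pentagons share a vertex. Call a connected graph \emph{exceptional} if it has
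exactly two cycles and these are vertex-disjoint pentagons. Put
\[
 \gamma_1=s^+(D_1)-10=0.5938\ldots,\qquad
 \gamma_2=s^+(\Theta(3,2,2))-6=0.6979\ldots.
\]
Part (i) below is the sharp form of the main theorem of~\cite{AHL2}. Part (ii)
contains the sharp form of the bound on $s^+$ in~\cite{AHL}.

\begin{theorem}\label{thm:refined}
Let $G$ be a connected graph of order $n$ and size $m\ge n+1$.
\begin{enumerate}
\item[\rm(i)] If $\delta(G)\ge2$, then $s^+(G)\ge n+\gamma_1$, with equality
if and only if $G\cong D_1$.
\item[\rm(ii)] If $G$ is not exceptional, then $s^+(G)\ge n+\gamma_2$, with
equality if and only if $G\cong D_0$ or $G\cong\Theta(3,2,2)$.
\end{enumerate}
\end{theorem}

Zhang~\cite{Zhang} proved that
$s^+(G)=\Omega\bigl(m^{6/7}/(\log\log m)^{8/3}\bigr)$ for all graphs. We remove
the logarithmic factor (Theorem~\ref{thm:edges}), and we determine how fast
$s^+(G)-n$ must grow with $m-n$.

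\begin{theorem}\label{thm:growth}
Let $G$ be a connected graph of order $n$ and size $m\ge n+1$. Then
\[
 s^+(G)\ge n+10^{-3}(m-n+1)^{6/7}.
\]
There are connected graphs with $m-n$ arbitrarily large and
$s^+(G)=O\bigl((m-n+1)^{6/7}\bigr)$.
\end{theorem}

We have not tried to optimize the factor $10^{-3}$. The proofs combine two
tools. The first is a Coulson integral, which Ning and Zeng~\cite{NZ} applied
to unicyclic graphs; we show that an upper envelope of its integrand is
subadditive over blocks. The second is averaging over vertex deletions, which
is used for doubly nonnegative matrices in~\cite{LTZ,AHL2}; we apply it to
$s^+$ itself and delete a whole branch at a time. The main theorems
of~\cite{LTZ,AHL,AHL2} are not used.

Every block of a connected graph of order at least two is either a bridge or
$2$-connected. For a connected graph $H$, write
\[
 c(H)=|E(H)|-|V(H)|+1,\qquad \sigma(H)=s^+(H)-|V(H)|.
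\]
The cyclomatic number $c$ is additive over blocks, and the hypothesis
$m\ge n+1$ says that $c(G)\ge2$. A block $B$ is \emph{thin} if $B-v$ has at
most one cycle for some $v\in V(B)$. Deleting a vertex of maximum degree shows
that every block with $c(B)\le3$ is thin.

\section{Spectral preliminaries}\label{sec:prelim}
Let $A=A_+-A_-$ be the decomposition of $A=A(H)$ into its positive and negative
spectral parts, so that $A_\pm\succeq0$ and $s^+(H)=\normF{A_+}^2$. We write
$M[U,U']$ for the submatrix of $M$ with rows $U$ and columns $U'$, and
$M[U]=M[U,U]$. The next lemma is a form of Higham's theorem~\cite{Higham}; see
also~\cite{Zhang}.

\begin{lemma}\label{lem:variational}
For every graph $H$, we have $s^+(H)=\min_{Y\succeq0}\normF{A(H)+Y}^2$.
\end{lemma}

Since $A_+[U]=A(H[U])+A_-[U]$, it follows that
\begin{equation}\label{eq:restrict}
 s^+(H[U])\le\normF{A_+[U]}^2\qquad(U\subseteq V(H)).
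\end{equation}

For $t>0$, define
\[
 \Phi_H(t)=\det\bigl(tI+iA(H)\bigr),\qquad
 \theta_H(t)=\sum_j\arctan\frac{\lambda_j}{t},\qquad
 I(H)=\frac2\pi\int_0^\infty t\,\theta_H(t)\,dt.
\]
The graph without vertices has $\Phi=1$ and $\theta=0$. The \emph{phase}
$\theta_H$ is the continuous argument of $\Phi_H$ that tends to $0$ at
infinity. It is additive over components and vanishes for bipartite graphs.
The following identity is of Coulson's type~\cite{Coulson}; compare~\cite{NZ}.

\begin{lemma}\label{lem:coulson}
Every graph $H$ satisfies $s^+(H)=|E(H)|-I(H)$. For connected $H$, this reads
$\sigma(H)=c(H)-1-I(H)$.
\end{lemma}
\begin{proof}
For real $\lambda$, we have
$\int_0^\infty\bigl(\lambda-t\arctan(\lambda/t)\bigr)\,dt
=\frac\pi4\lambda|\lambda|$. Summing over the eigenvalues, whose sum is zero,
gives $s^+(H)-s^-(H)=-2I(H)$. Now use $s^+(H)+s^-(H)=2|E(H)|$.
\end{proof}

\begin{lemma}\label{lem:strict}
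Let $H$ be a proper subgraph of a connected nonbipartite graph $G$. If
$\theta_G\le\theta_H$ on $(0,\infty)$, then $I(G)<I(H)$.
\end{lemma}
\begin{proof}
By the Perron--Frobenius theorem, $-\lambda_1(G)$ is not an eigenvalue of $G$,
and the spectral radius of $H$ is less than $\lambda_1(G)$. Hence the rational
function $\theta_G'(t)=-\sum_j\lambda_j/(t^2+\lambda_j^2)$ has a pole at
$i\lambda_1(G)$, while $\theta_H'$ does not. So the continuous functions
$\theta_G$ and $\theta_H$ are not identical.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $v$ be a vertex of degree $d$ in $H$. Let $a$ be the indicator vector of
its neighbourhood in $H-v$, and put $z=a\T(tI+iA(H-v))^{-1}a$. Then
$\re z\ge0$ and
\[
 \theta_H=\theta_{H-v}+\arg(t+z),\qquad
 |\arg(t+z)|\le\arcsin\frac{d}{2t^2+d},\qquad
 |\Phi_H|\ge t\,|\Phi_{H-v}|.
\]
In particular, if $H-v$ is a forest, then $|\theta_H|<\pi/2$ and
$\re\Phi_H>0$.
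\end{lemma}
\begin{proof}
Taking a Schur complement gives $\Phi_H=(t+z)\Phi_{H-v}$. By the spectral
theorem, $z/d$ is a convex combination of numbers $1/(t+i\mu)$ with $\mu$ real
(and $z=0$ if $d=0$). Thus $z$ lies in the disc with diameter $[0,d/t]$, which
gives the inequalities. The two sides of the identity are continuous arguments
of $\Phi_H$ that tend to $0$ at infinity, so they agree.
\end{proof}

Sachs' formula for the characteristic polynomial (see~\cite{CDS}) becomes
\begin{equation}\label{eq:sachs}
 \Phi_H(t)=\sum_S t^{|V(H)|-|V(S)|}\prod_{C}w_{|C|},\qquad w_k=-2(-i)^k.
\end{equation}
Here $S$ runs over the subgraphs whose components are single edges and cycles,
and $C$ runs over the cycles of $S$. Thus $w_k=-2,\,2i,\,2,\,-2i$ for
$k\equiv0,1,2,3\pmod4$, respectively.

Define polynomials in $t$ by $F_{-1}=1$, $F_0=0$, $F_{k+1}=tF_k+F_{k-1}$, and
$L_k=F_{k+1}+F_{k-1}$. The path of order $k-1$ has $\Phi=F_k$, and
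$\Phi_{C_k}=L_k+w_k$. For $t>0$ we have $F_{k+2}\ge F_k$, and hence $F_k\ge1$
for odd $k$. We shall need
\[
 F_5=t^4+3t^2+1,\qquad L_5=t^5+5t^3+5t.
\]
The value of $s^+(C_k)$ in the next lemma is taken
from~\cite[Proposition~9.1]{AKMPZ}; the phases are read off from $\Phi_{C_k}$.

\begin{lemma}\label{lem:cycles}
If $k\equiv1\pmod4$, then $\theta_{C_k}=\arctan(2/L_k)$ and
$s^+(C_k)=k+1-\sec(\pi/k)$, so that $I(C_k)=\sec(\pi/k)-1$. For all other $k$,
we have $\theta_{C_k}\le0$.
\end{lemma}

\section{Main Results}\label{sec:results}
We control the effect of attaching other graphs to $H$ by the envelope
\[
 \psi_H(t)=\max_{U\subseteq V(H)}\theta_{H[U]}(t)\ge0,\qquad
 \beta(H)=\frac2\pi\int_0^\infty t\,\psi_H(t)\,dt\ge I(H).
\]
Bipartite graphs have $\psi=0$. By Lemma~\ref{lem:cycles},
$\psi_{C_k}=\theta_{C_k}$ for $k\equiv1\pmod4$, and $\psi_{C_k}=0$ otherwise.
Therefore
\begin{equation}\label{eq:beta-cycles}
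 \beta(C_5)=\sqrt5-2<0.2361,\qquad
 \beta(C_k)\le\sec(\pi/9)-1<0.0642\quad(k\ne5).
\end{equation}

\begin{lemma}\label{lem:gluing}
If $H$ is the union of graphs $H_1,H_2$ with at most one common vertex, then
$\psi_H\le\psi_{H_1}+\psi_{H_2}$. Consequently, $\psi_H\le\sum_B\psi_B$ and
$\beta(H)\le\sum_B\beta(B)$, where $B$ runs over the blocks of $H$.
\end{lemma}
\begin{proof}
Let $J$ be an induced subgraph of $H$, and let $J_j=J\cap H_j$. If $J_1$ and
$J_2$ are disjoint, then $\theta_J=\theta_{J_1}+\theta_{J_2}$. Otherwise let
$v$ be their common vertex, and let $z_j=x_j+iy_j$ be the number given by
Lemma~\ref{lem:vertex} for $v$ in $J_j$. The corresponding number for $J$ is
$z_1+z_2$. Since $x_1,x_2\ge0$,
\[
 \frac{y_1+y_2}{t+x_1+x_2}
 \le\frac{\max\{y_1,0\}}{t+x_1}+\frac{\max\{y_2,0\}}{t+x_2}.
\]
The arctangent is increasing, and it is subadditive on $[0,\infty)$. Hence
\[
 \theta_J\le\sum_{j=1}^2\bigl(\theta_{J_j-v}+\max\{\arg(t+z_j),0\}\bigr)
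 =\sum_{j=1}^2\max\{\theta_{J_j},\theta_{J_j-v}\}
 \le\psi_{H_1}+\psi_{H_2}.\qedhere
\]
\end{proof}

The characteristic polynomials of $\Theta(3,2,2)$ and $D_1$ are, respectively,
\[
 x(x^2+x-1)(x^3-x^2-5x+4),\qquad
 (x^2+x-1)^2(x-1)(x^2-x-3)(x^3-4x+1).
\]
Let $r_2=-2.16424\ldots$ and $r_1=-2.11490\ldots$ be the unique negative roots
of these two cubic factors. The constants of the introduction are
\[
 \gamma_2=\frac{13-\sqrt5}2-r_2^2,\qquad
 \gamma_1=\frac{11+\sqrt{13}}2-\sqrt5-r_1^2.
\]
In particular, $0.697<\gamma_2<0.699$, and \eqref{eq:beta-cycles} gives
\begin{equation}\label{eq:two-cycles}
 \beta(C_k)+\beta(C_{k'})<0.301<1-\gamma_2\qquad\text{unless }k=k'=5.
\end{equation}

\begin{lemma}\label{lem:theta}
If $H$ is $\Theta(3,2,2)$ or $D_0$, then $\psi_H=\theta_H$ and
$\beta(H)=I(H)=1-\gamma_2$. Every other theta graph $B$ satisfies
$\beta(B)<1-\gamma_2$.
\end{lemma}
\begin{proof}
A proper induced subgraph of a theta graph or of $D_0$ has at most one cycle.
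By Lemma~\ref{lem:gluing}, its phase is at most $\psi_C$ for one of the cycles
$C$ of the whole graph. So the only other phase to be estimated is that of the
whole graph.

Let $B=\Theta(a,b,\ell)$. We may assume that $B$ is not bipartite and that
$b\equiv\ell\not\equiv a\pmod2$. Its odd cycles have lengths $a+b$ and
$a+\ell$. In \eqref{eq:sachs}, sort the matchings by the end edges of the path
of length $\ell$ that they use. This gives
\begin{align*}
 \re\Phi_B&=F_\ell L_{a+b}+2F_{\ell-1}F_{a+b}+F_{\ell-2}F_aF_b+w_{b+\ell}F_a,\\
 i\im\Phi_B&=w_{a+b}F_\ell+w_{a+\ell}F_b.
\end{align*}
By Lemma~\ref{lem:vertex}, $|\theta_B|<\pi/2$ and $\re\Phi_B>0$. We claim that
\begin{equation}\label{eq:theta-split}
 \theta_B\le\psi_{C_{a+b}}+\psi_{C_{a+\ell}}.
\end{equation}
If $b$ and $\ell$ are even, then $F_{\ell-1}F_{a+b}\ge F_a$. If
$b+\ell\equiv2\pmod4$, then $w_{b+\ell}>0$. In both cases
$\re\Phi_B\ge F_\ell L_{a+b}$, and by symmetry $\re\Phi_B\ge F_bL_{a+\ell}$.
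An odd cycle of length $k$ thus contributes at most $2/L_k$ to $\tan\theta_B$
if $k\equiv1\pmod4$, and it contributes a negative amount otherwise. This
yields \eqref{eq:theta-split}.

In the remaining case, $b$ and $\ell$ are odd and distinct modulo $4$. By
symmetry we may take $a+b\equiv1$ and $a+\ell\equiv3\pmod4$, so that
$\im\Phi_B=2(F_\ell-F_b)$. Since $F_bL_{a+b}\ge2F_{a+b-1}\ge2F_a$, we have
$\re\Phi_B\ge(F_\ell-F_b)L_{a+b}$. Hence $\tan\theta_B\le2/L_{a+b}$, and the
claim is proved.

By \eqref{eq:two-cycles} and \eqref{eq:theta-split}, we have
$\beta(B)<1-\gamma_2$ unless both odd cycles are pentagons. This leaves three
theta graphs. For these and for $D_0$, formula \eqref{eq:sachs} gives
\begin{align*}
 \Phi_{\Theta(1,4,4)}/F_4=\Phi_{\Theta(2,3,3)}/F_3&=t^5+7t^3+10t+4i,\\
 \Phi_{\Theta(3,2,2)}/F_2=\Phi_{D_0}/F_5&=t^5+7t^3+9t+4i.
\end{align*}
Both real parts are less than $2L_5$. So all four phases exceed
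$\theta_{C_5}$, and $\psi=\theta$ for all four graphs. The phase in the first
line is strictly smaller than the phase in the second. Finally,
$I(\Theta(3,2,2))=1-\gamma_2$ by Lemma~\ref{lem:coulson}.
\end{proof}

\begin{lemma}\label{lem:bicyclic}
Let $G$ be connected with $c(G)=2$. If $G$ is exceptional, then
$\sigma(G)>\gamma_0$. Otherwise $\sigma(G)\ge\gamma_2$, with equality if and
only if $G$ is $D_0$ or $\Theta(3,2,2)$.
\end{lemma}
\begin{proof}
We have $\sigma(G)=1-I(G)$. Apart from bridges, the blocks of $G$ are two
cycles or one theta graph. Let $H$ be the union of these blocks. By
Lemmas~\ref{lem:gluing} and~\ref{lem:theta} and \eqref{eq:two-cycles}, we have
$I(G)<1-\gamma_2$ unless $H$ is $D_0$, $\Theta(3,2,2)$, or the disjoint union
$2C_5$. In these three cases Lemma~\ref{lem:gluing} gives
$\theta_G\le\psi_H=\theta_H$. By Lemma~\ref{lem:strict}, either $G=H$ or
$I(G)<I(H)$. It remains to note that $I(2C_5)=1-\gamma_0$ and that $2C_5$ is
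disconnected.
\end{proof}

\begin{lemma}\label{lem:dumbbell}
For $\ell\ge2$, we have $\sigma(D_\ell)>\sigma(D_1)$.
\end{lemma}
\begin{proof}
Write $L=L_5$ and $F=F_5$, and let $\ell\ge1$. Sorting the terms of
\eqref{eq:sachs} by the end edges of the joining path gives
$\Phi_{D_\ell}=F_\ell(L+2i)^2+2F_{\ell-1}F(L+2i)+F_{\ell-2}F^2$. The imaginary
part is positive for all $t$, so $0<\theta_{D_\ell}<\pi$. Using
$F_{\ell-2}=F_\ell-tF_{\ell-1}$, we find
\[
 4\cot\theta_{D_\ell}
 =\frac{F_\ell(L^2+F^2-4)+F_{\ell-1}F(2L-tF)}{F_\ell L+F_{\ell-1}F}.
\]
This is a weighted mean of $(L^2+F^2-4)/L$ and $2L-tF$, and the second weight
is zero exactly when $\ell=1$. The second quantity is the larger one, because
\[
 L(2L-tF)-(L^2+F^2-4)=t^8+8t^6+19t^4+14t^2+3>0.
\]
Hence $\theta_{D_\ell}<\theta_{D_1}$ for $\ell\ge2$, and
Lemma~\ref{lem:coulson} applies.
\end{proof}

For the other thin blocks a rough estimate is enough.

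\begin{lemma}\label{lem:thin}
Every thin block $B$ satisfies $\beta(B)\le0.41\,c(B)$. Consequently, if all
blocks of a connected graph $G$ are thin, then
\begin{equation}\label{eq:thin}
 \sigma(G)\ge0.59\,c(G)-1.
\end{equation}
\end{lemma}
\begin{proof}
Inequality \eqref{eq:thin} follows from the first assertion by
Lemmas~\ref{lem:coulson} and~\ref{lem:gluing}. By \eqref{eq:beta-cycles} and
Lemma~\ref{lem:theta}, we may assume that $c=c(B)\ge3$. Choose $v$ such that
$B-v$ has at most one cycle, and put $d=d_B(v)$. Either $B-v$ is a tree and
$d=c+1$, or $B-v$ is unicyclic and $d=c$.

First, $B$ has at most $d^2/2$ odd cycles. Indeed, two neighbours of $v$ are
joined by at most two paths in $B-v$. If $B-v$ is bipartite, only the at most
$d^2/4$ pairs in opposite colour classes give odd cycles. Otherwise two paths
with the same ends have different parities, and there are at most
$\binom d2+1\le d^2/2$ odd cycles.

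Let $H$ be an induced subgraph of $B$. It has no three disjoint cycles. So the
imaginary terms of \eqref{eq:sachs} are those with exactly one odd cycle, and
\[
 i\im\Phi_H=\sum_{C\text{ odd}}w_{|C|}\re\Phi_{H-V(C)}.
\]
Each $H-V(C)$ becomes a forest after the deletion of at most one vertex: it has
at most one cycle if $v\in V(C)$, and otherwise all its cycles contain $v$.
Lemma~\ref{lem:vertex} therefore gives
$0<\re\Phi_{H-V(C)}\le t^{-|C|}|\Phi_H|$. Discard the cycles of length
$3$ modulo $4$, whose contribution to $\im\Phi_H$ is negative. The other odd
cycles have length at least five, so for $t\ge\sqrt d$ we obtain
\[
 \sin\theta_H(t)\le\frac{d^2}{t^5}\le\frac1{\sqrt3}.
\]
As $\theta_H$ is continuous and tends to $0$ at infinity, it stays below
$\pi/2$ in this range. Since $\arcsin y\le1.067y$ on $[0,1/\sqrt3]$, we
conclude that $\psi_B(t)\le1.067d^2t^{-5}$ for $t\ge\sqrt d$.

For $t\le\sqrt d$, Lemma~\ref{lem:vertex} gives
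$\psi_B\le\psi_{B-v}+\arcsin\frac d{2t^2+d}$. Moreover,
\begin{align*}
 \frac2\pi\int_0^{\sqrt d}t\arcsin\frac d{2t^2+d}\,dt
 &=\frac d{2\pi}\Bigl(3\arcsin\frac13+\ln(3+2\sqrt2)-\frac\pi2\Bigr)<0.193d,\\
 \frac2\pi\int_{\sqrt d}^\infty\frac{1.067d^2}{t^4}\,dt&<0.227\sqrt d.
\end{align*}
Thus $\beta(B)\le\beta(B-v)+0.193d+0.227\sqrt d$. By Lemma~\ref{lem:gluing} and
\eqref{eq:beta-cycles}, in the two cases $\beta(B)$ is at most
\[
 0.193(c+1)+0.227\sqrt{c+1}\qquad\text{or}\qquad
 0.2361+0.193c+0.227\sqrt c.
\]
Both expressions are less than $1.23$ at $c=3$, and their ratios to $c$ are
decreasing.
\end{proof}

We turn to blocks that are not thin. Let $B$ be a $2$-connected block of a
connected graph $G$. For $v\in V(B)$, the \emph{branch} $G_v$ is the component
of $G-E(B)$ containing $v$; let $V_v=V(G_v)$. These sets partition $V(G)$, and
the edges between different sets are exactly the edges of $B$. Each $G-V_v$ is
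connected, and
\begin{equation}\label{eq:branch-count}
 c(G-V_v)=c(B-v)+\sum_{u\ne v}c(G_u)=c(G)-c(G_v)-d_B(v)+1.
\end{equation}
If $B$ is not thin, then $2\le c(G-V_v)<c(G)$ for every $v$. With $A=A(G)$, put
\[
 W=\sum_{u\ne v}\normF{A_+[V_u,V_v]}^2,
\]
where the sum is over ordered pairs of vertices of $B$. The next lemma is a
fractional version of the superadditivity of $s^+$ proved
in~\cite{AKMP,Zhang}.

\begin{lemma}\label{lem:averaging}
If $B$ has order $r$, then
\[
 (r-1)\sigma(G)\ge W+\sum_{v\in V(B)}\sigma(G-V_v).
\]
\end{lemma}
\begin{proof}
Sum \eqref{eq:restrict} over the $r$ sets $V(G)\setminus V_v$. An entry of
$A_+$ is counted $r-1$ times if its row and column lie in the same branch, and
$r-2$ times otherwise. Hence $\sum_vs^+(G-V_v)\le(r-1)s^+(G)-W$. The orders of
the graphs $G-V_v$ add up to $(r-1)|V(G)|$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:growth}. The
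moment argument in the next proof is that of Akbari, Hu, and
Liu~\cite{AHL,AHL2}; we retain $\lambda_1$ where they use the maximum degree,
and then iterate. Global forms of the third-moment argument appear
in~\cite{RST,Zhang}.

\begin{theorem}\label{thm:edges}
Every graph $H$ with $m$ edges satisfies
\[
 s^+(H)\ge\frac{m}{1+\lambda_1(H)^{1/3}}\qquad\text{and}\qquad
 s^+(H)\ge\Bigl(\frac m2\Bigr)^{6/7}.
\]
\end{theorem}
\begin{proof}
Assume $m\ge1$. Let $v$ have maximum degree $d$, so that $\lambda_1\le d$. Let
$\omega_j$ be the squared $v$-coordinate of the $j$th vector in an orthonormal
eigenbasis, and put
\[
 a=\sum_{\lambda_j>0}\omega_j\lambda_j=\sum_{\lambda_j<0}\omega_j|\lambda_j|,
 \qquad p=\sum_{\lambda_j>0}\omega_j\lambda_j^2,\qquad
 q=\sum_{\lambda_j<0}\omega_j\lambda_j^2.
\]
These numbers are positive, and $p+q=d$. By Cauchy--Schwarz,
$a^2/p+a^2/q\le\sum_j\omega_j=1$, that is, $a^2\le pq/d$. Since
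$(A^3)_{vv}\ge0$, we also have
\[
 q^2\le a\sum_{\lambda_j<0}\omega_j|\lambda_j|^3
 \le a\sum_{\lambda_j>0}\omega_j\lambda_j^3\le a\lambda_1p.
\]
Therefore $q^3\le\lambda_1^2p^3/d\le\lambda_1p^3$, and so
$p\ge d/(1+\lambda_1^{1/3})$. Now $p$ is the squared norm of row $v$ of $A_+$,
so \eqref{eq:restrict} gives $s^+(H)\ge s^+(H-v)+p$. As
$\lambda_1(H-v)\le\lambda_1(H)$, the first bound follows by induction. The
second follows from the first and $1\le\lambda_1\le s^+(H)^{1/2}$.
\end{proof}

We shall compress each branch to a single vector. This plays the role of the
gluing lemma of~\cite{AKMPZ}. The point is that the diagonal entry assigned to
a branch is controlled by the slack in the bound for that branch. We write
$e_v$ for the standard basis vector at $v$.

\begin{lemma}\label{lem:leaves}
Let $J_k$ be obtained from a graph $J$ by attaching $k$ leaves at a vertex $v$.
Suppose that $b$ is a real number with $s^+(J_k)\ge b+k$ for all $k\ge0$. Let
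$Y\succeq0$ be indexed by $V(J)$, and put $\kappa=\normF{A(J)+Y}^2-b$. Then
$\kappa\ge0$, and there is a vector $\xi$ with
\[
 \xi(v)=1,\qquad\|\xi\|^2\le2,\qquad
 \xi\T Y\xi\le\tau:=\sqrt{\kappa+1/4}.
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:variational} gives $\kappa\ge0$. For a vector $x$, put $y=Yx$
and $h=x\T Yx$. For $k\ge1$, the matrix
\[
 \begin{pmatrix}Y&-y\one\T/\sqrt k\\-\one y\T/\sqrt k&h\one\one\T/k\end{pmatrix}
\]
indexed by $V(J_k)$ is positive semidefinite. Lemma~\ref{lem:variational} for
$J_k$ therefore gives $b+k\le b+\kappa+2\|\sqrt k\,e_v-y\|^2+h^2$, that is,
\[
 4y(v)^2\le\kappa+\bigl(\sqrt k-2y(v)\bigr)^2+2\|y\|^2+h^2.
\]
This is also true for $k=0$. If $y(v)\ge0$, we can choose $k$ with
$|\sqrt k-2y(v)|\le1/2$, and then
\begin{equation}\label{eq:leaves}
 4y(v)^2\le\tau^2+2\|y\|^2+h^2.
\end{equation}

Put $g=e_v\T Y(Y+\tau I)^{-1}e_v\ge0$. We claim that $g\le1/2$. Suppose $g>0$,
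and take $x=\alpha(Y+\tau I)^{-1}e_v$ with $\alpha>0$. Then $y(v)=\alpha g>0$,
so $h>0$, and we may choose $\alpha$ so that $h=\tau$. The right side of
\eqref{eq:leaves} becomes
\[
 2(\|y\|^2+\tau h)=2x\T Y(Y+\tau I)x=2\alpha^2g,
\]
while the left side is $4\alpha^2g^2$. This proves the claim.

Finally, let $\xi=\frac\tau{1-g}(Y+\tau I)^{-1}e_v$. Then $\xi(v)=1$ and
$\xi\T Y\xi+\tau\|\xi\|^2=\tau/(1-g)\le2\tau$. Since $\|\xi\|\ge1$, both
inequalities follow.
\end{proof}

For a square matrix $R$, let $R_{\rm d}$ be its diagonal part and let
$R_{\rm o}=R-R_{\rm d}$. The test vectors below resemble those used for
Max-Cut in~\cite{CKLMST}.

\begin{lemma}\label{lem:offdiagonal}
Let $B$ be a graph of order $r$ with $\delta(B)\ge2$. If $R-A(B)\succeq0$, then
\[
 4\sqrt r\le2\sqrt2\normF{R_{\rm d}}+5\normF{R_{\rm o}}.
\]
\end{lemma}
\begin{proof}
Let every vertex select two of its neighbours. Let $S_u$ be the set of vertices
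that select $u$, and let $k_u=|S_u|$. Sums over $u$ and $u'$ are restricted to
vertices that are selected at least once, and $\sum_uk_u=2r$. Put
\[
 y_u=k_u^{1/4}e_u+k_u^{-1/4}\one_{S_u},\qquad Z=\sum_uy_uy_u\T\succeq0.
\]
The vectors $y_u$ are nonnegative, so
$\tr(RZ)\ge\sum_uy_u\T A(B)y_u\ge\sum_u2k_u=4r$. Write $Z=Z_1+Z_2+Z_3+Z_3\T$,
where
\[
 Z_1=\sum_uk_u^{1/2}e_ue_u\T,\qquad
 Z_2=\sum_uk_u^{-1/2}\one_{S_u}\one_{S_u}\T,\qquad
 Z_3=\sum_ue_u\one_{S_u}\T.
\]
Here $Z_1$ is diagonal, $Z_3$ has zero diagonal, and
$\normF{Z_1}^2=\normF{Z_3}^2=2r$. Every vertex lies in exactly two of the sets
$S_u$. Hence
\begin{align*}
 \normF{Z_2}^2&=\sum_{u,u'}\frac{|S_u\cap S_{u'}|^2}{\sqrt{k_uk_{u'}}}
 \le\sum_{u,u'}|S_u\cap S_{u'}|=4r,\\
 \normF{(Z_2)_{\rm d}}^2&=\sum_v\Bigl(\sum_{u:\,v\in S_u}k_u^{-1/2}\Bigr)^2
 \le2\sum_u\sum_{v\in S_u}\frac1{k_u}\le2r.
\end{align*}
It follows that $\normF{Z_{\rm d}}\le2\sqrt{2r}$ and
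$\normF{Z_{\rm o}}\le(2+2\sqrt2)\sqrt r<5\sqrt r$. Apply Cauchy--Schwarz to the
two terms of $\tr(RZ)=\tr(R_{\rm d}Z_{\rm d})+\tr(R_{\rm o}Z_{\rm o})$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:refined}]
We first prove Theorem~\ref{thm:refined}(ii) by induction on $c(G)$. The case
$c(G)=2$ is Lemma~\ref{lem:bicyclic}. Let $c(G)\ge3$; we show that
$\sigma(G)>\gamma_2$. If all blocks of $G$ are thin, then \eqref{eq:thin} gives
$\sigma(G)\ge0.77$.

Otherwise choose a block $B$ that is not thin, and let $r$ be its order. Let
$k$ be the number of vertices $v\in V(B)$ for which $G-V_v$ is exceptional.
These vertices satisfy $\sigma(G-V_v)>\gamma_0$ by Lemma~\ref{lem:bicyclic}.
All other vertices of $B$ satisfy $\sigma(G-V_v)\ge\gamma_2$ by induction. If
$k\le4$, then Lemma~\ref{lem:averaging} and $4\gamma_0>2.1>3\gamma_2$ give
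\[
 (r-1)\sigma(G)\ge4\gamma_0+(r-4)\gamma_2>(r-1)\gamma_2.
\]

Suppose that $k\ge5$, and let $G-V_v$ be exceptional. Since $c(B-v)\ge2$,
equation \eqref{eq:branch-count} shows that $c(B-v)=2$ and that every branch
other than $G_v$ is a tree. As there is more than one such $v$, all branches
are trees. Also $B-v$ contains two disjoint pentagons, so $r\ge11$. Each of the
$k$ vertices has degree $c(B)-1$ in $B$, and therefore
\[
 5\bigl(c(B)-3\bigr)\le\sum_{u\in V(B)}\bigl(d_B(u)-2\bigr)=2c(B)-2.
\]
This gives $c(B)\le4$, and so $c(B)=4$ because $B$ is not thin. For the same
reason $B$ has no vertex of degree at least four. Thus $B$ has six vertices of
degree three and $r-6$ of degree two. If $d_B(u)=2$, then $c(G-V_u)=3$, so all
blocks of $G-V_u$ are thin and $\sigma(G-V_u)\ge0.77$. Now
Lemma~\ref{lem:averaging} and $r\ge11$ give
\[
 (r-1)\sigma(G)\ge6\gamma_0+0.77(r-6)>0.7(r-1)>(r-1)\gamma_2.
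\]
This proves Theorem~\ref{thm:refined}(ii).

An exceptional graph of minimum degree at least two is $D_\ell$ for some
$\ell\ge1$. Since $\gamma_1<\gamma_2$, Theorem~\ref{thm:refined}(i) follows from
part (ii) and Lemma~\ref{lem:dumbbell}. Similarly, the inequality in
Theorem~\ref{thm:main} follows from part (ii) and Lemma~\ref{lem:bicyclic}.

To see that $\gamma_0$ is optimal, attach $j$ leaves to the middle vertex of
the joining path of $D_2$, and call the result $H_j$. Taking the Schur
complement at that vertex gives
$\Phi_{H_j}=t^j\Phi_{C_5}\bigl((t+j/t)\Phi_{C_5}+2F_5\bigr)$, so
\[
 \theta_{H_j}=\theta_{C_5}+\arctan\frac{2}{L_5+2F_5/(t+j/t)}.
\]
This is positive and increases to $2\theta_{C_5}$ as $j\to\infty$. By monotone
convergence, $\sigma(H_j)\to1-2(\sqrt5-2)=\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put $\varepsilon=10^{-3}$ and $f(x)=x^{6/7}$. We prove
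$\sigma(G)\ge\varepsilon f(c)$ by induction on $c=c(G)\ge2$. If all blocks are
thin, as they are when $c=2$, then $\sigma(G)\ge0.59c-1\ge0.09c$ by
\eqref{eq:thin}. So let $B$ be a block of order $r$ that is not thin. Write
$A=A(G)$ and $c_v=c(G_v)$, so that $c=c(B)+\sum_vc_v$.

Every connected graph $J$ with $c(J)<c$ satisfies
$s^+(J)\ge|V(J)|-1+\varepsilon f(c(J))$. This is the induction hypothesis if
$c(J)\ge2$, and it follows from \eqref{eq:thin} otherwise. Attaching leaves
does not change the cyclomatic number. Hence Lemma~\ref{lem:leaves} applies to
each branch $G_v$ at $v$, with
\[
 b=b_v:=|V_v|-1+\varepsilon f(c_v),\qquad Y=A_-[V_v].
\]
Let $\kappa_v=\normF{A_+[V_v]}^2-b_v\ge0$ and $\xi_v$ be the resulting number
and vector, and put $K=\sum_v\kappa_v$. Splitting $\normF{A_+}^2$ according to
the branches gives
\begin{equation}\label{eq:budget}
 \sigma(G)=K+W-r+\varepsilon\sum_vf(c_v).
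\end{equation}

Extend each $\xi_v$ by zero to $V(G)$, and define a matrix $R$ on $V(B)$ by
\[
 R_{uv}=A(B)_{uv}+\xi_u\T A_-\xi_v.
\]
Then $R-A(B)\succeq0$ and $R_{vv}^2\le\kappa_v+1/4$. For $u\ne v$, the only
possible edge between $V_u$ and $V_v$ is $uv$, so $\xi_u\T A\xi_v=A(B)_{uv}$.
Thus $R_{uv}=\xi_u\T A_+\xi_v$, and $R_{uv}^2\le4\normF{A_+[V_u,V_v]}^2$. We
have shown that
\begin{equation}\label{eq:R}
 \normF{R_{\rm d}}^2\le K+\frac r4,\qquad\normF{R_{\rm o}}^2\le4W.
\end{equation}
By Theorem~\ref{thm:edges} and Lemma~\ref{lem:variational},
\begin{equation}\label{eq:dense}
 f(c(B))\le2s^+(B)\le2\normF R^2\le2K+8W+\frac r2.
\end{equation}

Suppose first that $K+W\ge1.1r$. Then \eqref{eq:dense} gives
$f(c(B))\le9(K+W)\le99(K+W-r)$. By \eqref{eq:budget} and the subadditivity of
$f$,
\[
 \sigma(G)\ge\varepsilon f(c(B))+\varepsilon\sum_vf(c_v)\ge\varepsilon f(c).
\]

Now suppose that $K+W<1.1r$. Lemma~\ref{lem:offdiagonal} and \eqref{eq:R} give
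$4\sqrt r\le2\sqrt{2.7r}+10\sqrt W$, whence $r\le200W$. Together with
\eqref{eq:dense}, this yields
\begin{equation}\label{eq:gain}
 c^{-1/7}|E(B)|\le f(c(B))+r\le3.7r+8W\le748W,
\end{equation}
where the first inequality uses $|E(B)|<c(B)+r$ and $c\ge c(B)\ge1$. By
\eqref{eq:branch-count}, $c(G-V_v)=c-x_v$ with $x_v=c_v+d_B(v)-1$, and
$\sum_vx_v=c+|E(B)|-1$. Since $2\le c-x_v<c$, induction and the concavity of
$f$ give
\[
 \sigma(G-V_v)\ge\varepsilon f(c-x_v)\ge\varepsilon f(c)\Bigl(1-\frac{x_v}c\Bigr).
\]
Finally, Lemma~\ref{lem:averaging} and \eqref{eq:gain} show that
\[
 (r-1)\sigma(G)\ge W+(r-1)\varepsilon f(c)-\varepsilon c^{-1/7}|E(B)|
 \ge(r-1)\varepsilon f(c).
\]
This completes the induction.

For the last assertion we use the generalized quadrangle graphs considered by
Elphick and Linz~\cite[Theorem~4]{EL}, which also show the sharpness of the
exponent in~\cite{Zhang}. For every prime power $q$, there is a connected
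$q(q^2+1)$-regular graph of order $(q+1)(q^3+1)$ whose other eigenvalues are
$q-1$ and $-q^2-1$. It has $s^+=O(q^6)$ and $m-n+1\sim q^7/2$.
\end{proof}

A $2$-edge-connected graph of order $n\ge3$ that is not a cycle has at least
$n+1$ edges, and every exceptional graph has a bridge. So
Theorem~\ref{thm:refined}(ii) has the following consequence.

\begin{corollary}
If $G$ is a $2$-edge-connected graph of order $n\ge3$ other than a cycle, then
$s^+(G)\ge n+\gamma_2$. Equality holds only for $D_0$ and $\Theta(3,2,2)$.
\end{corollary}

We can also list all connected graphs with $s^+(G)\le n$.

\begin{corollary}
Let $G$ be a connected graph of order $n$. Then $s^+(G)<n$ if and only if $G$
is a tree or a unicyclic graph whose cycle has length $1$ modulo $4$. Moreover,
$s^+(G)=n$ if and only if $G$ is bipartite and unicyclic. In particular,
$s^+(G)>n$ whenever $G$ contains a triangle.
\end{corollary}
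\begin{proof}
By Theorem~\ref{thm:main}, only trees and unicyclic graphs need to be
considered. A bipartite graph has $s^+(G)=|E(G)|$. For a unicyclic graph with
an odd cycle of length $k$, Ning and Zeng~\cite{NZ} proved that $s^+(G)<n$ if
$k\equiv1\pmod4$ and that $s^+(G)>n$ if $k\equiv3\pmod4$.
\end{proof}

\end{document}
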